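\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Self-averaging motional heating rate measurements of trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have determined how much can be learned about the motional heating rate of a trapped ion in one shot, that is, from one preparation and one readout. If the ion heats freely in between, as in the sideband and Doppler recooling techniques, the Fisher information about the logarithm of the rate is less than 1, even for optimal entangled probes of arbitrary energy. We describe an exactly solvable technique that exceeds this value without ancillas or intermediate measurements: number states are repeatedly shuffled within fixed shells, which makes one mode behave like many. We also prove that under any pulse sequence the information is at most half the entropy produced by the noise. The two results match. For one mode with mean occupation at most $N$, the largest information per shot is $[\frac12+o(1)]\ln N$, so the number of shots can be reduced below the free-heating optimum by an unbounded factor. The results are theoretical and assume ideal pulses.
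\end{abstract}

\maketitle

\section{Introduction}

Electric field noise heats the motion of trapped ions, and the heating rate $\Gamma=d\langle n\rangle/dt$ is one of the first quantities measured in a new trap (see e.g. Refs.~\cite{turch,review}). Epstein \emph{et al.}~\cite{epstein} showed that it can be obtained with a single laser, either from Raman sidebands or from the fluorescence emitted during Doppler recooling~\cite{wesenberg}. Recooling is the simpler method, but it is slow. The ion must gain about $10^4$ quanta, and at $\Gamma=300$~s$^{-1}$ the averaging took hours. One reason is the long delay. Another is that the energy gained is exponentially distributed, so that even a perfect readout leaves a relative error of 100\% per shot.

The second problem is shared by the best techniques proposed since. Let $F$ be the Fisher information that one shot carries about $\ln\Gamma$. After $M$ shots, an unbiased estimate has relative error $\epsilon\geq(MF)^{-1/2}$, and this value can be approached for large $M$. Number states and squeezed states make the ion more sensitive to kicks~\cite{wolf,burd,spread}. However, if the ion is left alone during a delay $t$ that begins with mean occupation $N$, then
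\begin{equation}
F\leq\frac{y}{1+y}<1,\qquad y=(2N+1)\Gamma t .
\label{eq:free}
\end{equation}
This value is reached by a two-mode squeezed vacuum~\cite{shi}. Upper bounds were developed in Refs.~\cite{ng,pirandola,shi,nair}, and the optimum with finite energy and dead time has recently been worked out by Gardner, Gefen, and Fadel~\cite{gardner}. If cooling and readout take a time $t_0$ per shot, Eq.~(\ref{eq:free}) implies a total time above $t_0/\epsilon^2$ at any energy. Faster schemes are known if the probe can be measured or reset rapidly, or if fresh ancillas are in unlimited supply~\cite{sekatski,wan,gorecki}. We know of no earlier determination of what one mode can deliver when it is prepared and read out only once.

Here we solve this problem to leading order in the energy. We allow arbitrary unitary pulses during the delay and require the mean occupation to stay below $N$ throughout. The largest information per shot is then
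\begin{equation}
F_{\max}(N)=\left[\tfrac12+o(1)\right]\ln N\qquad(N\to\infty).
\label{eq:main}
\end{equation}
Section~\ref{sec:shell} introduces a technique that already exceeds $F=1$ for $N>6$. Section~\ref{sec:entropy} gives an upper bound in terms of entropy, and Section~\ref{sec:compare} shows that the technique reaches it. No new measurements are reported.

\section{\label{sec:shell}Shell scrambling}

We use the standard model of heating~\cite{turch,review}. In the frame rotating at the trap frequency, with lowering operator $a=(Q_1+iQ_2)/\sqrt2$,
\begin{equation}
\frac{d\rho}{dt}=\mathcal L\rho=-\frac{\Gamma}{2}\sum_{j=1}^{2}[Q_j,[Q_j,\rho]].
\label{eq:master}
\end{equation}
A free delay $t$ is equivalent to a random kick $W_\xi=\exp(-i\sum_j\xi_jQ_j)$, where the $\xi_j$ are independent normal variables of variance $\Gamma t$. Each $\xi_j$ carries information $1/2$ about $\ln\Gamma$. This proves $F\leq1$, which is the only part of Eq.~(\ref{eq:free}) that we use. Squeezing or displacing the mode during the delay does not lift this ceiling, because the net effect of the noise is still one Gaussian kick with covariance proportional to $\Gamma$. We treat pulses as instantaneous, and preparation and readout as ideal.

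The technique is as follows. Choose integers $0=b_0<b_1<\cdots$. The number states with $b_k\leq n<b_{k+1}$ form shell $k$, which has size $v_k=b_{k+1}-b_k$. The ion starts in the ground state. At the start of the delay, and then at intervals $\Delta$, a unitary pulse shifts the states of each shell cyclically by a uniformly random amount. Averaged over the shifts, the pulse equalizes the populations within each shell and moves none between shells. At the end, the shell index $k$ is measured.

The delay can optionally be shortened by squeezing along alternating axes, as in Refs.~\cite{arenz,burd24}. The first half of each interval is enclosed between a squeezing pulse $Q_{1,2}\to e^{\pm r}Q_{1,2}$ and its inverse. The second half is treated in the same way with $r\to-r$. The two kicks then add up to an isotropic kick of variance $G\Gamma\Delta$, where $G=\cosh2r$. We therefore measure time by $x=G\Gamma t$. The state is diagonal in $n$ at the end of each interval, and between scrambling pulses its populations obey
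\begin{equation}
\frac{dp_n}{dx}=\phi_n-\phi_{n+1},\qquad \phi_n=n(p_{n-1}-p_n).
\label{eq:ladder}
\end{equation}

Let $\pi_k$ be the population of shell $k$. For $\Delta\to0$, a limit justified at the end of this section, $p_n=\pi_k/v_k$ throughout the shell. The flux from shell $k$ to shell $k+1$ is then
\begin{equation}
\phi_{b_{k+1}}=u_k\pi_k-d_{k+1}\pi_{k+1},
\label{eq:flux}
\end{equation}
with $u_k=b_{k+1}/v_k$ and $d_k=b_k/v_k$. The shell index thus performs a random walk with upward rate $u_k$ and downward rate $d_k$. These satisfy
\begin{equation}
u_k-d_k=1,\qquad c_k\equiv u_k+d_k=\frac{b_{k+1}+b_k}{b_{k+1}-b_k}.
\end{equation}
For all shells used below, $c_k$ grows at most linearly with $k$. The walk therefore does not explode, $k-x$ is a martingale, and
\begin{equation}
\langle k\rangle=x,\qquad \Var\,k=\int_0^x\langle c_k\rangle\,dx' .
\label{eq:moments}
\end{equation}
Hence $k/(Gt)$ is an unbiased estimate of $\Gamma$ for any such choice of shells, and $F\geq x^2/\Var\,k$. Free heating corresponds to $v_k=1$ and $c_k=2k+1$. Shells that grow with $k$ give the same signal with less noise.

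The price is energy. Within shell $k$, the mean of $2n+1$ is $b_k+b_{k+1}$. While the mode is squeezed, the actual mean of $2n+1$ is $e^{\pm2r}\langle Q_1^2\rangle+e^{\mp2r}\langle Q_2^2\rangle$, with the moments taken in the unsqueezed frame. Kicks only increase these moments, and both equal $\langle n\rangle+\frac12$ at the end of the interval. The occupation is therefore bounded by $N$, where
\begin{equation}
2N+1=G\,\langle b_k+b_{k+1}\rangle .
\label{eq:energy}
\end{equation}

An exactly solvable choice is $b_k=w\binom{k+s-1}{s}$, with positive integers $s$ and $w$. Then $v_k=w\binom{k+s-1}{s-1}$, so that
\begin{equation}
u_k=(k+s)/s,\qquad d_k=k/s.
\end{equation}
These are the rates for the total number of quanta in $s$ independent oscillators, each of which gains $z=x/s$ quanta on average. It follows that
\begin{equation}
\pi_k=\binom{k+s-1}{k}\frac{z^k}{(1+z)^{k+s}} .
\label{eq:negbin}
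\end{equation}
The variance of $k$ is $x(1+z)$, and $\partial\ln\pi_k/\partial\ln\Gamma=(k-x)/(1+z)$. Therefore
\begin{equation}
\frac1F=\frac1s+\frac1{G\Gamma t},
\label{eq:F}
\end{equation}
and the estimate $k/(Gt)$ attains the Cram\'er--Rao bound at every $\Gamma$. For long delays, one shot is worth $s$ ideal shots of free heating. A related use of degeneracy is known in equilibrium thermometry~\cite{correa}; here it is imitated by pulses in a nondegenerate ladder.

The occupation also has a closed form. Vandermonde's identity and Eq.~(\ref{eq:negbin}) give
\begin{align}
b_k+b_{k+1}&=w\sum_{m=0}^{s}\Big(1+\frac ms\Big)\binom sm\binom km,\label{eq:vander}\\
\Big\langle\binom km\Big\rangle&=\binom{s+m-1}{m}z^m .\label{eq:factorial}
\end{align}
The mean of Eq.~(\ref{eq:vander}) is $w\sum_m\binom sm\binom{s+m}{m}z^m$, so
\begin{equation}
2N+1=Gw\,P_s(1+2z),
\label{eq:legendre}
\end{equation}
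where $P_s$ is the Legendre polynomial. For $s=2$ and $G=w=1$, we have $F=2z/(1+z)$ and $N=3z(z+1)$. Thus $F>1$ whenever $N>6$.

The rates do not depend on $w$, which allows ground state cooling to be dropped. A thermal state of mean $\bar n$ lies outside shell 0 with probability $[\bar n/(\bar n+1)]^w$. For any initial index $k_0$, we have $\langle k\rangle=\langle k_0\rangle+x$, so a linear fit against delay still gives $\Gamma$. The variance increases only by $\Var\,k_0+2z\langle k_0\rangle$. For $G=1$, the technique also needs no motional phase coherence between pulses.

It remains to justify the limit $\Delta\to0$. Write Eq.~(\ref{eq:ladder}) as $dp/dx=\Lambda p$. On square-summable sequences, $\Lambda$ is self-adjoint and nonpositive, and averaging within shells is an orthogonal projection $\Pi$. After $J$ intervals, the populations are $(\Pi e^{x\Lambda/J}\Pi)^Jp(0)$. On the range of $\Pi$, the matrix $\Pi\Lambda\Pi$ is tridiagonal. Its off-diagonal elements $\sqrt{u_kd_{k+1}}$ grow at most linearly, so it is essentially self-adjoint by Carleman's criterion~\cite{akhiezer}. Chernoff's product formula~\cite{chernoff} then gives convergence to $e^{x\Pi\Lambda\Pi}\Pi p(0)$, which is the walk of Eq.~(\ref{eq:flux}). For $\mathrm{Re}\,x>0$, each $\pi_k$ is analytic in $x$ and bounded by $\sqrt{v_k}$, independently of $J$. By Vitali's theorem, the derivatives with respect to $x$ also converge. By Fatou's lemma, the limit inferior of $F$ as $\Delta\to0$ is at least the value for the walk.

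The energy bounds hold for every $\Delta$. The differences $\delta_n=p_{n-1}-p_n$ obey
\begin{equation}
\frac{d\delta_n}{dx}=(n-1)\delta_{n-1}-2n\delta_n+(n+1)\delta_{n+1},
\end{equation}
which preserves positivity. Scrambling also keeps $p_n$ nonincreasing in $n$. Hence the mean of $2n+1$ in shell $k$ is at most $b_k+b_{k+1}$, and Eq.~(\ref{eq:flux}) holds with ``$\leq$'' in place of equality. Summing the fluxes gives $\langle k\rangle\leq x$. For the binomial shells, weighting them by $\binom{k}{m-1}$ gives
\begin{equation}
\frac{d}{dx}\Big\langle\binom km\Big\rangle\leq\frac{s+m-1}{s}\Big\langle\binom{k}{m-1}\Big\rangle .
\end{equation}
By induction on $m$, Eqs.~(\ref{eq:factorial}) and~(\ref{eq:legendre}) remain valid as upper bounds.

\section{\label{sec:entropy}Entropy limit}

Now consider an arbitrary shot. It consists of a preparation, finitely many delays governed by Eq.~(\ref{eq:master}), control operations between the delays, and a final measurement. Only the delays depend on $\Gamma$. The operations may be any quantum channels on the mode and auxiliary systems. Let $S$ be the von Neumann entropy of the joint state, assumed finite, and let $\Sigma$ be the sum of its increases during the delays. We show that
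\begin{equation}
F\leq\Sigma/2 .
\label{eq:entropy}
\end{equation}
This inequality belongs to the family of thermodynamic uncertainty relations~\cite{barato,koyuk,vu}. Its closest relative is the classical relation of Koyuk and Seifert for driven systems~\cite{koyuk}. The entropy step below is a variational form of the quantum de~Bruijn identity~\cite{konig}.

Let $f$ be a bounded real function of the outcome, and let $A$ be the Hermitian operator that gives its mean. Propagate $A$ backward in the Heisenberg picture, so that $\langle f\rangle=\Tr(\rho_tA_t)$ at all times. In the interior of a delay, both $\rho_t$ and $A_t$ are Gaussian averages over displacements. Their repeated commutators with the $Q_j$ are therefore trace class and bounded, respectively. Define the Hermitian operators
\begin{equation}
R_j=-i[Q_j,\rho_t],\qquad B_j=-i[Q_j,A_t].
\end{equation}
We compute the signal, the noise, and the entropy in turn. All time integrals run over the delays.

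Since $\mathcal L$ is proportional to $\Gamma$, the signal is
\begin{align}
\Gamma\partial_\Gamma\langle f\rangle&=\int dt\,\Tr[(\mathcal L\rho_t)A_t]\nonumber\\
&=-\frac\Gamma2\int dt\sum_j\Tr(R_jB_j).
\label{eq:signal}
\end{align}

For the noise, we use $dA_t/dt=-\mathcal LA_t$ and the identity $\mathcal L(A_t^2)-\{A_t,\mathcal LA_t\}=\Gamma\sum_jB_j^2$. During a delay they give
\begin{equation}
\frac{d}{dt}\Tr(\rho_tA_t^2)=\Gamma\sum_j\Tr(\rho_tB_j^2).
\end{equation}
The quantity $\Tr(\rho_tA_t^2)$ is continuous up to the ends of each delay. It cannot decrease across a control channel $\mathcal E$, by Kadison's inequality $\mathcal E^\dagger(A^2)\geq(\mathcal E^\dagger A)^2$. It starts at or above $\langle f\rangle^2$ and ends at or below $\langle f^2\rangle$. Hence
\begin{equation}
\Var f\geq\Gamma\int dt\sum_j\Tr(\rho_tB_j^2).
\label{eq:noise}
\end{equation}

For the entropy, advance the state by a short time $h$. The new state $\sigma$ is the average, denoted by a bar, of $\rho_\xi=W_\xi\rho_tW_\xi^\dagger$ over kicks of variance $\Gamma h$. Kicks preserve entropy, so
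\begin{equation}
S(\sigma)-S(\rho_t)=\overline{D(\rho_\xi\|\sigma)},
\end{equation}
where $D$ is the relative entropy. For any bounded Hermitian $C$,
\begin{equation}
D(\rho_\xi\|\sigma)\geq\Tr(\rho_\xi C)-\ln\Tr(\sigma e^{C}).
\end{equation}
This follows by measuring $C$, which cannot increase $D$, and applying the classical Gibbs variational principle. Take $C=-\lambda\sum_j\xi_jB_j$ with $\lambda$ real. Since $\rho_\xi=\rho_t+\sum_j\xi_jR_j+O(\xi^2)$ in trace norm, and $\ln Y\leq Y-1$,
\begin{align}
\overline{\Tr(\rho_\xi C)}&=-\lambda\Gamma h\sum_j\Tr(R_jB_j)+o(h),\\
\overline{\ln\Tr(\sigma e^C)}&\leq\frac{\lambda^2\Gamma h}{2}\sum_j\Tr(\rho_tB_j^2)+o(h).
\end{align}
The entropy is nondecreasing during a delay. Its derivative therefore exists almost everywhere and integrates to at most the total increase. Dividing by $h$, integrating, and using Eqs.~(\ref{eq:signal}) and~(\ref{eq:noise}), we obtain
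\begin{equation}
\Sigma\geq2\lambda\,\Gamma\partial_\Gamma\langle f\rangle-\frac{\lambda^2}{2}\Var f .
\end{equation}
Maximizing over $\lambda$ gives $\Sigma\geq2(\Gamma\partial_\Gamma\langle f\rangle)^2/\Var f$. The supremum of the right side over bounded $f$ is $2F$, which proves Eq.~(\ref{eq:entropy}).

Suppose now that the operations are unitary, or randomly chosen unitaries, and act on the mode and $\ell$ internal levels. They cannot lower the entropy, so $\Sigma$ is at most the entropy at the end of the last delay minus the initial entropy $S_0$. A mode of mean occupation $N$ has entropy at most $g(N)=(N+1)\ln(N+1)-N\ln N$. Therefore
\begin{equation}
F\leq\tfrac12\left[g(N)+\ln\ell-S_0\right].
\label{eq:cap}
\end{equation}
If the random choices are recorded, we apply the bound to each choice and use the concavity of $g$. Adapting later shots to earlier outcomes does not help, because the conditional Fisher informations add. Since $g(N)\leq1+\ln(N+1)$, this proves the upper bound in Eq.~(\ref{eq:main}) for any fixed $\ell$.

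\section{\label{sec:compare}Technique comparison and large-energy results}

Table~\ref{tab:compare} evaluates Eqs.~(\ref{eq:F}) and~(\ref{eq:legendre}) for several designs. The first row is Doppler recooling at $10^4$ quanta with a perfect energy readout. At nearly the same occupation, scrambling with $s=6$ gives 3.3 times the information per shot, with a delay about 1400 times shorter. This is 64\% of the entropy limit. The last column gives the total time $\tau=(t_0+t)/(\epsilon^2F)$. Every free-heating technique has $\tau\epsilon^2/t_0>1$, so the last two rows are faster than all of them.

\begin{table}
\caption{\label{tab:compare}Binomial shells with $w=1$ in the limit $\Delta\to0$. The entropy limit is $g(N)/2$. The last column assumes $\Gamma t_0=3$.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$s$&$G$&$\Gamma t$&$N$&$F$&$g(N)/2$&$\tau\epsilon^2/t_0$\\ \hline
1&1&$10^4$&$10^4$&1.00&5.1&3300\\
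2&1&4&18&1.33&2.0&1.75\\
6&1&7.2&9900&3.27&5.1&1.04\\
2&10&0.4&185&1.33&3.1&0.85\\
4&10&0.6&5300&2.40&4.8&0.50
\end{tabular}
\end{ruledtabular}
\end{table}

To reach the entropy limit, we use shells that grow geometrically up to a cutoff. Fix $c\geq3$ and $\eta>0$. Set $q=(c+1)/(c-1)$ and $K=\lceil(1+\eta)x\rceil$~\cite{localnote}. Take $b_1=1$ and
\begin{equation}
\begin{aligned}
b_{k+1}&=\lceil q\,b_k\rceil&&(1\leq k<K),\\
b_k&=(k-K+1)\,b_K&&(k\geq K).
\end{aligned}
\end{equation}
Then $c_k\leq c$ for $k<K$, and $c_k=2(k-K)+3$ for $k\geq K$. In both cases $c_k\leq c+2(k-K)_+$, where $(\cdot)_+$ denotes the positive part.

Let $\chi$ be the probability that the walk reaches $K$ during the delay. For $k<K$ and $\mu>0$,
\begin{align}
&u_k(e^\mu-1)+d_k(e^{-\mu}-1)\nonumber\\
&\qquad\leq\sinh\mu+c(\cosh\mu-1)\equiv\psi(\mu).
\end{align}
Thus $\exp(\mu k-\psi x')$, stopped when $k$ reaches $K$, is a supermartingale in the elapsed time $x'$. This gives $\chi\leq\exp(\psi x-\mu K)$. Because $\psi=\mu+O(\mu^2)$, a small enough $\mu$ yields $\chi\leq e^{-\beta x}$, where $\beta>0$ depends only on $c$ and $\eta$.

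The drift of $(k-K)_+$ is 0 for $k<K$, $u_K=2$ for $k=K$, and 1 for $k>K$. Its mean is therefore at most $2x\chi$. Equation~(\ref{eq:moments}) then gives $\Var\,k\leq x(c+4x\chi)$, and
\begin{equation}
F\geq\frac{x}{c+4xe^{-\beta x}} .
\label{eq:lower}
\end{equation}

For the energy, $b_{k+1}\leq qb_k+1$ implies $b_K\leq cq^K/2$. Also, $b_k+b_{k+1}\leq(2k+3)b_K$ for all $k$. Using $\langle k\rangle\leq x$ in Eq.~(\ref{eq:energy}),
\begin{equation}
2N+1\leq\tfrac12Gc\,q^K(2x+3).
\label{eq:budget}
\end{equation}
Choose $G=x^2$, so that the delay $t=1/(\Gamma x)$ tends to zero for large $x$. For a given occupation budget $N$, take the largest integer $x$ for which the right side of Eq.~(\ref{eq:budget}) does not exceed $2N+1$. Then $\ln N=(1+\eta)x\ln q+O(\ln x)$. With $\Delta$ sufficiently small, Eq.~(\ref{eq:lower}) gives
\begin{equation}
\liminf_{N\to\infty}\frac{F}{\ln N}\geq\frac{1}{(1+\eta)\,c\ln q}.
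\end{equation}
Finally, $c\ln q\to2$ as $c\to\infty$, and $\eta$ is arbitrary. This completes the proof of Eq.~(\ref{eq:main}). It also shows that the factor $1/2$ in Eq.~(\ref{eq:entropy}) cannot be reduced. Because the delay vanishes, the optimal total time at fixed $\Gamma t_0$, in the limit of many shots, is
\begin{equation}
\tau=\frac{[2+o(1)]\,t_0}{\epsilon^2\ln N},
\end{equation}
compared with at least $t_0/\epsilon^2$ for free heating.

These gains require demanding control. Unitaries on finitely many number states can be synthesized from carrier and sideband pulses~\cite{law,mischuck}, but we have not analyzed their duration or errors. Leakage across a shell boundary would be read as heating. We also have not proved a rate of convergence in $\Delta$. We expect that $\Delta$ must be short compared with the time between quantum jumps, $[(2N+1)\Gamma]^{-1}$, while Eq.~(\ref{eq:master}) requires it to be long compared with the trap period and the noise correlation time. For the second row of Table~\ref{tab:compare}, the time between jumps is 27~ms at $\Gamma=1$~s$^{-1}$. The rows with thousands of quanta are well beyond any ion control of which we are aware.

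\section{Conclusion}

The ceiling of one unit of Fisher information per shot applies to the sideband and recooling techniques and to their optimal entangled successors. Shell scrambling exceeds it with a single mode and a single readout. The technique gives a signal that is linear in the delay, and it can start from a Doppler-cooled ion. It is most useful when preparation and readout dominate the measurement time. Its disadvantages are the fast nonlinear pulses it needs and a gain that is only logarithmic in the energy.

The entropy limit shows that no unitary control of one mode can improve on this logarithm or its coefficient. To do better, an experiment must store entropy in additional modes or ions, or remove it during the shot, for example by optical pumping. Even then, an unbiased measurement with relative error $\epsilon$ requires the noise to produce a total entropy of at least $2k_B/\epsilon^2$. A simple pulse sequence that realizes the $s=2$ shells would allow a first experimental test.

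\begin{thebibliography}{99}
\bibitem{localnote} As usual in local estimation, the design parameters are chosen for the value of $\Gamma$ at which $F$ is evaluated, and are held fixed when differentiating. The estimate $k/(Gt)$ remains unbiased at other values.
\end{thebibliography}

\end{document}
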